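\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\cok}{\mathrm{cok}}
\newcommand{\tor}{\mathrm{tor}}
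\newcommand{\ab}{\mathrm{ab}}
\newcommand{\trf}{\mathrm{trf}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Computing higher class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime and let $G$ be a finite $p$-group. For $1\le r\le p-2$ we identify the higher class group $\Cl_{2r-1}(\Z[G])$ with the cokernel of an explicit map from the cyclic homology of $\Z[G]$ to a group of homogeneous functions on the characters of $G$. The case $r=1$ is a theorem of Oliver. We deduce a description of the $p$-primary torsion of $K_{2r-1}(\Z[G])$ up to extensions, and a closed formula for the class groups when $G$ is elementary abelian.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. For $n\ge1$ we put
\[
 SK_n(\Z[G]):=\ker\bigl(K_n(\Z[G])\rightarrow K_n(\Q[G])\bigr).
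\]
Those elements of $SK_n(\Z[G])$ which vanish in $K_n(\Z_\ell[G])$ for every prime $\ell$ form the `higher class group' $\Cl_n(\Z[G])$.

The case $n=1$ is classical. Wall \cite{Wall} showed that $SK_1(\Z[G])$ is the torsion subgroup of the Whitehead group of $G$. If $p$ is an odd prime and $G\simeq(\Z/p)^k$, then a theorem of Alperin (see \cite{ADOS}) says that $SK_1(\Z[G])=\Cl_1(\Z[G])$ is an $\F_p$-vector space of dimension
\begin{equation}\label{eqn:Alperin}
 \frac{p^k-1}{p-1}-\binom{p+k-1}{p}.
\end{equation}
Oliver \cite[Theorem 9.5]{Oliver} computed $\Cl_1(\Z[G])$ for every $p$-group $G$ of odd order. It is the cokernel of a map from $\HC_1(\Z[G])$ to a product of groups of roots of unity, one for each Galois orbit of irreducible representations $V$. This map attaches to two commuting elements $g$ and $h$ the determinants of $g$ on the fixed spaces $V^h$. He also described $SK_1(\Z[G])/\Cl_1(\Z[G])$ in terms of the Schur multiplier of $G$ \cite[Chapter 8]{Oliver}.

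Much less is known for $n>1$. Kuku \cite{Kuku86} proved that $K_n(\Z[G])$ is finitely generated and that $SK_n(\Z[G])$ is finite. Kolster and Laubenbacher \cite{KL} studied the class groups of orders in odd degrees. They showed that odd torsion occurs only at primes where the order is not maximal, and they found a link with homogeneous functions; see \cite{Kuku07} for this and subsequent work. These results leave the problem of finding an analogue of Oliver's theorem for $p$-groups. To our knowledge it has been open in every odd degree $n>1$, even for elementary abelian groups. The difficulty lies in the group $K_{n+1}(\Z_p[G])$, which for $n=1$ can be studied by means of symbols.

In this paper we solve the problem in degree $n=2r-1$ for all $p$-groups with $p\ge r+2$. For $r=1$ this is Oliver's hypothesis that $p$ be odd. Let $\mathcal C_r(G)$ be the finite group of additive $\Q_p/\Z_p$-valued functions on the virtual characters of $G$ that are homogeneous of degree $r$ for the Galois action. Replacing the determinant of $V^h$ by its $r$-th Newton class, we define a map $\theta_G$ and prove that
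\begin{equation}\label{eqn:intro}
 \Cl_{2r-1}(\Z[G])\simeq\cok\bigl(\theta_G:\HC_{2r-1}(\Z[G])\rightarrow\mathcal C_r(G)\bigr)
\end{equation}
(Theorem \ref{thm:main}). When $G\simeq(\Z/p)^k$, the right hand side is an $\F_p$-vector space of dimension
\begin{equation}\label{eqn:rank}
 \frac{p^k-1}{p-1}-\binom{k+r+p-2}{k-1}-\binom{k+r-1}{k-1}+k\binom{k+r-2}{k-1},
\end{equation}
which reduces to \eqref{eqn:Alperin} for $r=1$. For instance, $\Cl_3(\Z[(\Z/5)^3])\simeq(\Z/5)^6$. We also determine the whole $p$-primary torsion subgroup of $K_{2r-1}(\Z[G])$ up to extensions (Theorem \ref{thm:torsion}). The prime $p$ need not be regular. The bound on $r$, however, is essential to our method, and we prove nothing for $r\ge p-1$.

Let us sketch the argument. As in \cite{Oliver} and \cite{KL}, a Mayer--Vietoris sequence presents the class group as a cokernel. The global terms in this presentation are wild kernels of cyclotomic fields, so only the map $K_{2r}(\Z_p[G];\Z_p)\rightarrow K_{2r}(\Q_p[G];\Z_p)$ remains. In our range its source is described by a theorem of B\"okstedt, Hsiang and Madsen \cite{BHM}, which supplies a substitute for Oliver's integral logarithm. For this use of trace methods see \cite{Madsen}, and for applications to the rational $K$-theory of group rings see \cite{LRRV}. The new ingredient is an explicit reciprocity law, in the style of Artin and Hasse, which expresses the above map through the logarithm. For cyclic groups we show that Galois equivariance alone dictates its shape. We then pass to arbitrary $p$-groups by a splitting principle, which rests on Quillen's computation of the cohomology of finite general linear groups.

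We collect the necessary facts on cyclotomic fields in \S\ref{sec:cyclotomic}. The map $\theta_G$ and the logarithm are introduced in \S\ref{sec:loops}, and the reciprocity law is established in \S\ref{sec:reciprocity}. In \S\ref{sec:class-groups} we prove the main results, work out examples and compare with Oliver's theorems.

\subsection*{Notation and conventions}
We write $K_n(B;\Z_p)$ for the $n$-th homotopy group of the $p$-completed $K$-theory spectrum of a ring $B$, and $M_{\tor}$ for the torsion subgroup of an abelian group $M$. Homology of groups and spaces has coefficients in $\Z_p$ unless others are displayed. For a space $Y$ we set $\pi^s_n(Y):=\pi_n(\Sigma^\infty_+Y)\otimes\Z_p$. The circle group is denoted by $\T$, the sphere spectrum by $\Sph$, and the centralizer of a group element $h$ by $Z(h)$.

\section{Higher $K$-theory of cyclotomic fields}\label{sec:cyclotomic}

\subsection{The setup}
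Throughout, $p$ is an odd prime and $r$ is an integer with
\[
 1\le r\le p-2.
\]
Thus neither $p$ nor $p-1$ divides $r$. The letter $G$ always stands for a finite $p$-group. For $m\ge0$ we put
\[
 F_m:=\Q(\mu_{p^m})\subseteq\C,\qquad \cO_m:=\Z[1/p,\mu_{p^m}],\qquad E_m:=F_m\otimes_\Q\Q_p=\Q_p(\mu_{p^m}).
\]
Let $F_\infty$ be the union of the $F_m$. For $a\in\Z_p^\times$ let $\sigma_a$ be the automorphism that raises $p$-power roots of unity to the $a$-th power.

If $H$ is any finite group, then $R(H)$ denotes the Grothendieck ring of its representations over $F_\infty$. It carries a Galois action and Adams operations $\psi^k$. All complex representations of $G$ are defined over $F_\infty$. By a theorem of Roquette \cite{Roquette} we have
\begin{equation}\label{eqn:Roquette}
 \Q[G]\simeq\prod_i M_{n_i}(F_{m_i}),
\end{equation}
where the factors correspond to representatives $V_i$ of the Galois orbits of irreducible representations. The ring $\Z[1/p][G]$ is a maximal order, and hence Morita equivalent to $\prod_i\cO_{m_i}$.

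\begin{definition}
We let $\mathcal C_r(G)$ be the group of homomorphisms $f:R(G)\rightarrow\Q_p/\Z_p$ such that $f(\sigma_aV)=a^rf(V)$ for all $V\in R(G)$ and $a\in\Z_p^\times$.
\end{definition}

\subsection{$K$-theory of local fields}
We use the following result of \cite{HM03}; for \'etale $K$-theory see \cite{DF}.

\begin{theorem}[Hesselholt--Madsen]\label{thm:local}
Let $E/\Q_p$ be finite. In positive degrees the $K$-theory of $E$ with coefficients in $\Z/p^\nu$ agrees with \'etale $K$-theory. In particular, there are natural isomorphisms
\[
 K_{2r}(E;\Z_p)\simeq H^2(E,\Z_p(r+1)),\qquad K_{2r-1}(E;\Z_p)\simeq H^1(E,\Z_p(r)).
\]
If $\mu_p\subseteq E$, then multiplication by the Bott element is injective on $K_n(E;\Z/p)$ for $n\ge1$.
\end{theorem}

\begin{lemma}\label{lem:local}
The group $K_{2r}(E_m;\Z_p)$ is cyclic of order $p^m$, and $\sigma_a$ acts on it by $a^r$. The map $K_{2r}(E_m;\Z_p)\rightarrow K_{2r}(E_{m+1};\Z_p)$ is injective.
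\end{lemma}

\begin{proof}
By local duality, $H^2(E_m,\Z_p(r+1))$ is the module of coinvariants of $\Z_p(r)$ under the absolute Galois group of $E_m$. It vanishes for $m=0$, as $p-1\nmid r$. For $m\ge1$ it is $\Z_p(r)/(\gamma^r-1)$ with $\gamma=1+p^m$, and this has order $p^m$, as $p\nmid r$. Restriction to $E_{m+1}$ is dual to corestriction. It is therefore induced by multiplication by $\sum_{i=0}^{p-1}\gamma^{ri}$, which has valuation one.
\end{proof}

We fix an isomorphism $\varinjlim_mK_{2r}(E_m;\Z_p)\simeq\Q_p/\Z_p$. A representation $V$ of a finite group $H$ over $F_m$ gives a ring homomorphism $\Z_p[H]\rightarrow M_n(E_m)$, and so a map $K_{2r}(\Z_p[H];\Z_p)\rightarrow K_{2r}(E_m;\Z_p)$. This defines a bilinear pairing
\[
 \lambda:K_{2r}(\Z_p[H];\Z_p)\times R(H)\longrightarrow\Q_p/\Z_p .
\]
For every group homomorphism $f$ and every $a\in\Z_p^\times$ it satisfies
\begin{equation}\label{eqn:lambda-natural}
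 \lambda(f_*x,V)=\lambda(x,f^*V),\qquad \lambda(x,\sigma_aV)=a^r\lambda(x,V).
\end{equation}
The stabilizer of $V_i$ consists of the $\sigma_a$ with $a\equiv1\bmod p^{m_i}$. Hence evaluation at the $V_i$ identifies $\mathcal C_r(G)$ with $\bigoplus_ip^{-m_i}\Z_p/\Z_p$. By \eqref{eqn:Roquette} and Lemma \ref{lem:local} we obtain an isomorphism
\begin{equation}\label{eqn:target}
 K_{2r}(\Q_p[G];\Z_p)\simeq\mathcal C_r(G).
\end{equation}
Under this isomorphism, the map induced by $\Z_p[G]\subseteq\Q_p[G]$ becomes
\[
 \lambda_G:K_{2r}(\Z_p[G];\Z_p)\longrightarrow\mathcal C_r(G),\qquad x\mapsto\lambda(x,-).
\]

\subsection{Wild kernels}
The first part of the next lemma says that all of $K_{2r}(\cO_m)\otimes\Z_p$ lies in the wild kernel of Banaszak \cite{Banaszak}.

\begin{lemma}\label{lem:wild}
Let $m\ge0$.
\begin{enumerate}
\item The group $K_{2r}(\cO_m;\Z_p)$ is finite and maps to zero in $K_{2r}(E_m;\Z_p)$.
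\item The map $K_{2r-1}(\cO_m;\Z_p)_{\tor}\rightarrow K_{2r-1}(E_m;\Z_p)_{\tor}$ is bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
By the theorem of Rost and Voevodsky, $K_{2r}(\cO_m;\Z_p)$ is the finite group $H^2_{\et}(\cO_m,\Z_p(r+1))$, and $K_{2r-1}(\cO_m;\Z_p)$ is $H^1_{\et}(\cO_m,\Z_p(r))$; see \cite[Chapter VI, \S8]{Weibel}. These identifications are compatible with Theorem \ref{thm:local}. Duality for cohomology with compact support gives an exact sequence
\[
 H^2_{\et}(\cO_m,\Z_p(r+1))\longrightarrow\Z_p(r)_{G_{E_m}}\longrightarrow\Z_p(r)_{G_{F_m}}\longrightarrow0,
\]
in which the first arrow is localization and the subscripts denote Galois coinvariants (see \cite[Satz 8]{Schneider} or \cite[\S3.3]{Nickel}). The second arrow is bijective, because $p$ is totally ramified in $F_\infty$. This proves (i). For the same reason $H^0(F_m,\Q_p/\Z_p(r))=H^0(E_m,\Q_p/\Z_p(r))$, and these are the two torsion groups in (ii).
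\end{proof}

\section{Cyclic homology and the logarithm}\label{sec:loops}

\subsection{Free loop spaces}
Let $H$ be a locally finite group. The components $L_h$ of the free loop space of $BH$ are indexed by the conjugacy classes of elements $h\in H$, and $L_h\simeq BZ(h)$. We let $L(H)$ be the union of those $L_h$ for which $h$ has $p$-power order. The group $\T$ acts by rotating loops, and we set
\[
 X_h:=L_h\times_\T E\T,\qquad X(H):=L(H)\times_\T E\T,\qquad \HC_n(H):=H_n(X(H)).
\]
These groups are functorial in $H$ and commute with increasing unions. For the $p$-group $G$ we have $H_n(X(G);\Z)\simeq\HC_n(\Z[G])$ by \cite[\S7.3]{Loday}. The fibration
\begin{equation}\label{eqn:fibration}
 BZ(h)\longrightarrow X_h\longrightarrow B\T
\end{equation}
shows that $\HC_n(H)$ is a torsion group for odd $n$, and that $\HC_n(\Z[G])=\HC_n(G)$ is then a finite $p$-group.

Let $e:L(H)\rightarrow BH$ be evaluation at $1\in\T$. Let $\trf:\HC_n(H)\rightarrow H_{n+1}(L(H))$ be the transfer, or Gysin map, of the circle bundle $L(H)\times E\T\rightarrow X(H)$. We define
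\[
 \omega_n:=e_*\circ\trf:\HC_n(H)\longrightarrow H_{n+1}(H).
\]

\subsection{Newton classes}
The boundary map $\pi_2(B\T)\rightarrow Z(h)$ of \eqref{eqn:fibration} sends a generator to $h$. So $\pi_1(X_h)=Z(h)/\langle h\rangle$, and there is a canonical map
\[
 q_h:X_h\longrightarrow B(Z(h)/\langle h\rangle)
\]
whose homotopy fibre is a $K(\Z,2)$. Moreover, $\pi_2(X_h)$ injects into $\pi_2(B\T)$.

A complex representation $W$ of a finite group $Q$ has a Newton class
\[
 N_r(W)\in H^{2r}(Q;\Z)=\Hom(H_{2r-1}(Q;\Z),\Q/\Z),
\]
the $r$-th power sum of its Chern roots. This class is additive in $W$, equals $c_1(W)^r$ if $\dim W=1$, and satisfies $N_r(\psi^kW)=k^rN_r(W)$.

Now let $H$ be finite. For a representation $V$ of $H$, the fixed space $V^h$ is a representation of $Z(h)/\langle h\rangle$. We define a bilinear pairing
\[
 \langle-,-\rangle:\HC_{2r-1}(H)\times R(H)\longrightarrow\Q_p/\Z_p
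\]
by setting $\langle z,V\rangle:=N_r(V^h)(q_{h*}z)$ for $z\in H_{2r-1}(X_h)$. It satisfies $\langle f_*z,V\rangle=\langle z,f^*V\rangle$ for every homomorphism $f$. For $H=G$ we also have $\langle z,\sigma_aV\rangle=a^r\langle z,V\rangle$.

\begin{definition}
We define $\theta_G:\HC_{2r-1}(G)\rightarrow\mathcal C_r(G)$ by $\theta_G(z):=\langle z,-\rangle$.
\end{definition}

\begin{lemma}\label{lem:reversal}
We have $\theta_G(\ker\omega_{2r-1})=\theta_G(\HC_{2r-1}(G))$.
\end{lemma}

\begin{proof}
Reversal of loops, together with complex conjugation on $E\T=S^\infty$, defines an involution $\iota$ of the circle bundle over $X(G)$. It reverses the orientation of the fibres, and $e\circ\iota=e$. Hence $\omega_{2r-1}(\iota_*z)=-\omega_{2r-1}(z)$. On the other hand, $\iota$ maps $X_h$ to $X_{h^{-1}}$ and induces the identity on $Z(h)/\langle h\rangle$. As $V^h=V^{h^{-1}}$, we get $\theta_G(\iota_*z)=\theta_G(z)$. So $(z+\iota_*z)/2$ lies in $\ker\omega_{2r-1}$ and has the same image as $z$.
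\end{proof}

\subsection{Topological cyclic homology}
Let $H$ be finite, and let $\Delta$ be the self-map of the free loop space $LBH$ that traverses each loop $p$ times.

\begin{theorem}\label{thm:trace}
The following holds, naturally in $H$.
\begin{enumerate}
\item For $1\le n\le2p-4$ we have $K_n(\Z_p[H];\Z_p)\simeq\TC_n(\Sph[H];\Z_p)$.
\item After $p$-completion there is a homotopy cartesian square
\[
\xymatrix{
 \TC(\Sph[H])\ar[r]\ar[d] & \Sigma(\Sigma^\infty_+LBH)_{h\T}\ar[d]^{\trf}\\
 \Sigma^\infty_+LBH\ar[r]^{1-\Delta} & \Sigma^\infty_+LBH .
}
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Part (ii) is due to B\"okstedt, Hsiang and Madsen \cite[\S5]{BHM}; see also \cite[Theorem IV.3.6]{NS}. By \cite[Theorem C and Addendum 6.2]{HM97} we have
\[
 K_n(\Z_p[H];\Z_p)\simeq\TC_n(\Z_p[H];\Z_p)\simeq\TC_n(\Z[H];\Z_p)
\]
for $n\ge0$. The map $\Sph_{(p)}[H]\rightarrow\Z_{(p)}[H]$ is $(2p-3)$-connected. It therefore induces a $(2p-2)$-connected map on $K$-theory \cite[\S1]{Waldhausen}. The same holds for $p$-completed $\TC$, because the relative terms agree \cite{Dundas}. This gives (i).
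\end{proof}

Both $L(H)$ and its complement in $LBH$ are stable under $\T$ and $\Delta$. The square thus splits into two. For $1\le n\le2p-4$ we let
\[
 T_n(H)\subseteq K_n(\Z_p[H];\Z_p)
\]
be the direct summand that belongs to $L(H)$. It is functorial in $H$, and $T_n(G)=K_n(\Z_p[G];\Z_p)$. We extend $T_n$ to locally finite groups by taking direct limits.

The $p$-primary stable homotopy groups of spheres vanish in degrees $1,\dots,2p-4$. Consequently
\begin{equation}\label{eqn:Hurewicz}
 \pi^s_n(Y)=H_n(Y)\ \text{ for } n\le2p-4,\qquad
 \pi^s_{2r+1}(BH)=\pi^s_{2r+1}(\mathrm{pt})\oplus H_{2r+1}(H).
\end{equation}

\begin{prop}\label{prop:log}
Let $H$ be locally finite and let $1\le n\le2p-4$. There is a natural exact sequence
\[
 \pi_n^s(X(H))\rightarrow\pi^s_{n+1}(BH)\rightarrow T_n(H)\rightarrow H_n(H)\oplus\ker\omega_{n-1}\rightarrow0 .
\]
If $n<2p-4$, then the first arrow is $\omega_n$.
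\end{prop}

\begin{proof}
We may assume that $H$ is finite, so that all spectra in the square are of finite type. Write $L=L(H)$, and let $c:BH\rightarrow L$ be the inclusion of the constant loops. We have $ec=\mathrm{id}$, $\Delta c=c$ and $e\Delta=e$. A high power of $\Delta$ maps $L$ into the component $L_1$, on which $e$ is a homotopy equivalence. Hence
\[
 \pi^s_*(L)=c_*\pi^s_*(BH)\oplus\ker e_*,
\]
and $1-\Delta$ is zero on the first summand and bijective on the second. Cancelling the second summand in the Mayer--Vietoris sequence of the square leaves the exact sequence
\[
 \pi_n^s(X(H))\rightarrow\pi^s_{n+1}(BH)\rightarrow T_n(H)\rightarrow\pi^s_n(BH)\oplus\pi^s_{n-1}(X(H))\rightarrow\pi^s_n(BH).
\]
Up to sign, the outer arrows are $e_*\circ\trf$ and $(0,e_*\circ\trf)$. Now apply \eqref{eqn:Hurewicz}.
\end{proof}

Taking $n=2r$ and projecting to the second summand, we obtain a natural map
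\[
 \Gamma:T_{2r}(H)\longrightarrow\HC_{2r-1}(H),
\]
which we call the \emph{logarithm}. The proposition has the following immediate consequence.

\begin{corollary}\label{cor:log}
The group $K_{2r}(\Z_p[G];\Z_p)$ is finite, and its image under $\Gamma$ is $\ker\omega_{2r-1}$. If $H$ is locally finite and $H_{2r}(H)=0$, then the sequence
\[
 \pi^s_{2r+1}(BH)\longrightarrow T_{2r}(H)\stackrel{\Gamma}{\longrightarrow}\HC_{2r-1}(H)\longrightarrow0
\]
is exact.
\end{corollary}

\section{An explicit reciprocity law}\label{sec:reciprocity}

This section is devoted to the following comparison of our two pairings.

\begin{theorem}\label{thm:reciprocity}
There are $u_0\in\Z_p^\times$ and $u_1,u_2,\ldots\in\Z_p$ such that
\begin{equation}\label{eqn:reciprocity}
 \lambda(x,V)=\sum_{i\ge0}u_i\,\langle\Gamma(x),\psi^{p^i}V\rangle
\end{equation}
for every finite $p$-group $G$, every $x\in K_{2r}(\Z_p[G];\Z_p)$ and every $V\in R(G)$.
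\end{theorem}

The sum is finite, since $\psi^{p^i}V$ is a multiple of the trivial representation for large $i$.

\subsection{Cyclic groups}
Let $C:=\mu_{p^\infty}$ and let $\chi:C\rightarrow F_\infty^\times$ be the inclusion. We use the same letter for its restrictions to finite subgroups. We begin with a non-vanishing statement, obtained from the usual description of the Harris--Segal classes \cite{HS} by powers of the Bott element.

\begin{lemma}\label{lem:nonzero}
There is an $x\in K_{2r}(\Z_p[\mu_p];\Z_p)$ with $\lambda(x,\chi)\ne0$.
\end{lemma}

\begin{proof}
Let $g$ generate $\mu_p$ and put $\zeta=\chi(g)$. The norm of $1+p$ from $E_1$ to $\Q_p$ is not congruent to $1$ modulo $p^2$. So $1+p$ is not a norm from $E_2=E_1(\zeta^{1/p})$ to $E_1$, and the symbol $\{\zeta,1+p\}$ is non-zero in $K_2(E_1)/p$. If $r=1$, we take $x=\{g,1+p\}$.

Let $r>1$. Then $p\ge5$, so that $K$-theory with coefficients in $\Z/p$ is a graded-commutative ring on which the Bockstein acts as a derivation. Let $\partial$ denote the integral Bockstein. Let $b\in K_2(\Z_p[\mu_p];\Z/p)$ be the image of the class in $\pi_2(B\mu_p;\Z/p)$ with boundary $g$, and put $x:=\partial(b^r)\cdot\{1+p\}$. The reduction of $x$ modulo $p$ is $r\,b^{r-1}\{g,1+p\}$. Under $\chi$ the class $b$ maps to a Bott element $\beta$, and $r\,\beta^{r-1}\{\zeta,1+p\}\ne0$ by Theorem \ref{thm:local}.
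\end{proof}

\begin{prop}\label{prop:cyclic}
There are $u_0\in\Z_p^\times$ and $u_1,u_2,\ldots\in\Z_p$ such that \eqref{eqn:reciprocity} holds for $G=\mu_{p^m}$ and $V=\chi$, for all $m$.
\end{prop}

\begin{proof}
For $a\in\Z_p^\times$ let $[a]$ be the $a$-th power automorphism of $C$. Recall that for $i\ge1$ we have $H_{2i}(C)=0$ and $H_{2i-1}(C)\simeq\Q_p/\Z_p$, and that $[a]$ acts on the latter group by $a^i$. The same holds for the quotient of $C$ by any finite subgroup. By \eqref{eqn:lambda-natural} the maps $\lambda(-,\chi)$ combine to a $\Z_p$-linear map
\[
 \varphi:T_{2r}(C)\longrightarrow\Q_p/\Z_p,\qquad \varphi\circ[a]_*=a^r\varphi .
\]

We first show that $\varphi$ factors through $\Gamma$. On the two summands of $\pi^s_{2r+1}(BC)$ in \eqref{eqn:Hurewicz}, the automorphism $[a]$ acts by $1$ and by $a^{r+1}$. If $a$ is a primitive root modulo $p$, then $a^r-1$ and $a^r-a^{r+1}$ are units. So $\varphi$ vanishes on the image of $\pi^s_{2r+1}(BC)$. By Corollary \ref{cor:log} it is the composite of $\Gamma$ and a unique family of maps
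\[
 \varphi_h:H_{2r-1}(X_h)\longrightarrow\Q_p/\Z_p\qquad(h\in C).
\]

Next we show that $\varphi_h$ factors through $q_{h*}$. Let $p^j$ be the order of $h$, and consider the Serre spectral sequence of $q_h$,
\[
 E^2_{s,t}=H_s\bigl(C/\langle h\rangle;H_t(K(\Z,2))\bigr)\Longrightarrow H_{s+t}(X_h).
\]
The coefficients are constant, because $\pi_2(X_h)$ injects into $\pi_2(B\T)$. The terms of odd total degree are torsion. The non-zero terms of even total degree are torsion-free and have $s=0$. Hence all differentials vanish. So $q_{h*}$ is surjective on $H_{2r-1}$, and its kernel $D$ has a filtration with quotients $E^2_{2i-1,2r-2i}\simeq\Q_p/\Z_p$, where $1\le i<r$. In particular, $D$ is divisible.

Take $a=1+p^{j+1}$. Then $[a]$ fixes $h$. It acts on $X_h$ over $B\T$, and hence trivially on $\pi_2(X_h)$. It therefore acts on $E^2_{2i-1,2r-2i}$ by $a^i$, and $\prod_{i=1}^{r-1}([a]_*-a^i)$ annihilates $D$. Thus the divisible group $\varphi_h(D)$ is annihilated by the non-zero integer $\prod_{i=1}^{r-1}(a^r-a^i)$. We conclude that $\varphi_h(D)=0$.

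The character $\chi^{p^j}$ of $C/\langle h\rangle$ is faithful, so that $c_1(\chi^{p^j})^r$ gives an isomorphism $H_{2r-1}(C/\langle h\rangle)\simeq\Q_p/\Z_p$. Let $\varepsilon_h$ be its composite with $q_{h*}$. By the above, $\varphi_h=b_h\varepsilon_h$ for a unique $b_h\in\Z_p$. For every $a\in\Z_p^\times$ we have $\varphi_{h^a}\circ[a]_*=a^r\varphi_h$ and $\varepsilon_{h^a}\circ[a]_*=a^r\varepsilon_h$. So $b_h$ depends only on $j$, and we call it $b_j$.

For $z\in H_{2r-1}(X_h)$ the definition of the pairing gives
\[
 \langle z,\chi^{p^i}\rangle=
 \begin{cases}0&\text{if } i<j,\\ p^{(i-j)r}\varepsilon_h(z)&\text{if } i\ge j.\end{cases}
\]
Put $u_i:=b_i-p^rb_{i+1}$. Then $\sum_{i\ge j}u_ip^{(i-j)r}=b_j$, which proves \eqref{eqn:reciprocity}.

For $G=\mu_p$ the formula reads $\lambda(x,\chi)=u_0\langle\Gamma(x),\chi\rangle$, and the pairing on the right is annihilated by $p$. Hence $u_0$ is a unit by Lemma \ref{lem:nonzero}.
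\end{proof}

\subsection{A splitting principle}
Choose a prime of $F_\infty$ that does not lie above $p$. Let $k$ be its residue field, and for $m\ge1$ let $k_m\subseteq k$ be the residue field of $F_m$. We identify $C$ with the group of $p$-power roots of unity in $k$. Fix $n\ge1$ and regard $A:=C^n$ as a group of diagonal matrices in $\GL_n(k)$.

\begin{prop}\label{prop:splitting}
The map $T_{2r}(A)\rightarrow T_{2r}(\GL_n(k))$ is surjective.
\end{prop}

\begin{proof}
Call a map of spaces $Y\rightarrow Y'$ \emph{even} if the $\F_p$-homology of $Y$ vanishes in odd degrees and surjects onto that of $Y'$. Suppose this holds. Then the $\Z_p$-homology of both spaces is torsion-free in even degrees. By induction on $\nu$, the map is also surjective on homology with coefficients in $\Z/p^\nu$. The Bockstein sequences then show that it is surjective on the torsion subgroups of the $\Z_p$-homology in odd degrees.

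Since $\mu_p\subseteq k_m$ and $p$ is odd, a theorem of Quillen \cite{Quillen} says that $H^*(\GL_n(k_m);\F_p)$ injects into the cohomology of the diagonal subgroup. Dualizing and passing to the limit, we see that $BA\rightarrow B\GL_n(k)$ is even.

Every element of $p$-power order in $\GL_n(k)$ is conjugate to some $h\in A$. The centralizer $Z(h)$ is a product of general linear groups over $k$, so $BA\rightarrow BZ(h)$ is even as well. The mod $p$ spectral sequences of the fibrations \eqref{eqn:fibration} for $A$ and $\GL_n(k)$ are thus concentrated in even degrees, and they degenerate. It follows that $X(A)\rightarrow X(\GL_n(k))$ is even.

The homology of a locally finite group is torsion in positive degrees, and $\HC_{2r-1}$ is torsion. Hence $H_{2r}$ vanishes for both groups, and the inclusion induces surjections on $H_{2r+1}$ and on $\HC_{2r-1}$. The result follows from \eqref{eqn:Hurewicz} and Corollary \ref{cor:log}.
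\end{proof}

For a finite $p$-subgroup $P$ of $\GL_n(k)$, let $W_P\in R(P)$ be the lift to $F_\infty$ of the representation $k^n$. Its character at $g$ is the sum of the eigenvalues of $g$, viewed in $C$.

\begin{lemma}\label{lem:lift}
For each $m\ge1$ there is a $W\in R(\GL_n(k_m))\otimes\Z_p$ whose restriction to every $p$-subgroup $P$ is $W_P$.
\end{lemma}

\begin{proof}
Put $H=\GL_n(k_m)$. It suffices to consider one Sylow $p$-subgroup $P$. Let $\pi\in R(P)$ be the permutation character on $H/P$. The ring $R(P)\otimes\Z_p$ is local, with residue map given by the dimension modulo $p$. So $\pi$ is a unit in it. The class function $W_P\pi^{-1}$ takes equal values on elements of $P$ that are conjugate in $H$. By the formula for induced characters, $W:=\Ind_P^H(W_P\pi^{-1})$ restricts to $\pi\cdot W_P\pi^{-1}=W_P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reciprocity}]
Take the $u_i$ from Proposition \ref{prop:cyclic}. Both sides of \eqref{eqn:reciprocity} are natural in $G$ and additive in $V$. The formula therefore holds for linear characters, and so for all representations of abelian $p$-groups.

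Now let $V$ be an $n$-dimensional representation of an arbitrary $G$, and let $x\in T_{2r}(G)$. Reducing $V$ gives a homomorphism $\rho:G\rightarrow\GL_n(k)$. By Proposition \ref{prop:splitting} there are an integer $m$, a finite subgroup $A'$ of $A$ and an element $y\in T_{2r}(A')$ with the following properties: the group $H=\GL_n(k_m)$ contains $\rho(G)$ and $A'$, and $\rho_*x$ is the image of $y$ in $T_{2r}(H)$.

Choose $W$ as in Lemma \ref{lem:lift}, so that $\rho^*W=V$. We extend both pairings and the Adams operations $\Z_p$-linearly. Naturality gives
\[
 \lambda(x,V)=\lambda(\rho_*x,W)=\lambda(y,W_{A'})
\]
and, for every $i\ge0$,
\[
 \langle\Gamma(x),\psi^{p^i}V\rangle=\langle\Gamma(\rho_*x),\psi^{p^i}W\rangle=\langle\Gamma(y),\psi^{p^i}W_{A'}\rangle .
\]
So the formula for $G$ follows from the formula for $A'$.
\end{proof}

\section{Computing higher class groups}\label{sec:class-groups}

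\subsection{A Mayer--Vietoris sequence}
We first reduce to a local question, following the method of \cite{Oliver} and \cite{KL}.

\begin{prop}\label{prop:MV}
We have $\Cl_{2r-1}(\Z[G])\simeq\cok(\lambda_G)$, and there is an exact sequence
\[
 0\rightarrow\Cl_{2r-1}(\Z[G])\rightarrow K_{2r-1}(\Z[G])_{\tor}\otimes\Z_p\rightarrow K_{2r-1}(\Z_p[G];\Z_p)_{\tor}\rightarrow0 .
\]
\end{prop}

\begin{proof}
The rings $\Z[G]$, $\Z[1/p][G]$, $\Z_p[G]$ and $\Q_p[G]$ give a homotopy cartesian square of non-connective $K$-theory spectra \cite[Chapter V, \S7]{Weibel}. So we have an exact sequence
\begin{multline}\label{eqn:MV}
 K_{2r}(\Z[1/p][G])\oplus K_{2r}(\Z_p[G])\stackrel{\alpha}{\longrightarrow}K_{2r}(\Q_p[G])\longrightarrow K_{2r-1}(\Z[G])\\
 \longrightarrow K_{2r-1}(\Z[1/p][G])\oplus K_{2r-1}(\Z_p[G])\longrightarrow K_{2r-1}(\Q_p[G]),
\end{multline}
and a similar one with coefficients in $\Z_p$.

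By the theorems of Bass--Milnor--Serre and Soul\'e \cite[Chapter V, Theorem 6.8]{Weibel}, the map $K_{2r-1}(\cO_m)\rightarrow K_{2r-1}(F_m)$ is injective and the boundary map $K_{2r}(\cO_m)\rightarrow K_{2r-1}(\F_p)$ is surjective. For $\ell\ne p$ the ring $\Z_\ell[G]$ contains $\Z[1/p][G]$. So the injectivity identifies $\Cl_{2r-1}(\Z[G])$ with $\cok(\alpha)$.

The surjectivity shows that $\cok(\alpha)$ is a quotient of $\bigoplus_iK_{2r}(\Z_p[\mu_{p^{m_i}}])$, where the rings are the valuation rings of the $E_{m_i}$. This sum is $\ell$-divisible for every prime $\ell\ne p$, by Gabber rigidity \cite[Chapter IV, Theorem 2.10]{Weibel} and the vanishing of $K_{2r}(\F_p;\Z_\ell)$. As $K_{2r-1}(\Z[G])$ is finitely generated \cite{Kuku86}, it follows that $\cok(\alpha)$ is a finite $p$-group.

Let $B$ be one of the three rings involved in $\alpha$. Then $K_{2r}(B;\Z_p)$ is finite by Lemma \ref{lem:wild}, Corollary \ref{cor:log} and \eqref{eqn:target}. Its quotient, the Tate module of $K_{2r-1}(B)$, is torsion-free and hence zero. Thus $K_{2r}(B)/p^\nu=K_{2r}(B;\Z_p)/p^\nu$ for all $\nu$, and $\cok(\alpha)$ may be computed with coefficients in $\Z_p$. By Lemma \ref{lem:wild}(i) it equals $\cok(\lambda_G)$.

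Finally, consider \eqref{eqn:MV} with coefficients in $\Z_p$. It shows that the quotient of $K_{2r-1}(\Z[G])\otimes\Z_p$ by the finite group $\Cl_{2r-1}(\Z[G])$ is the fibre product of $K_{2r-1}(\Z[1/p][G];\Z_p)$ and $K_{2r-1}(\Z_p[G];\Z_p)$ over $K_{2r-1}(\Q_p[G];\Z_p)$. By Lemma \ref{lem:wild}(ii), the torsion subgroup of this fibre product is $K_{2r-1}(\Z_p[G];\Z_p)_{\tor}$.
\end{proof}

\subsection{The main results}
We can now establish \eqref{eqn:intro} and \eqref{eqn:rank}.

\begin{theorem}\label{thm:main}
Let $p$ be an odd prime, let $G$ be a finite $p$-group and let $1\le r\le p-2$. Then there is an isomorphism
\[
 \Cl_{2r-1}(\Z[G])\simeq\cok\bigl(\theta_G:\HC_{2r-1}(\Z[G])\rightarrow\mathcal C_r(G)\bigr)
\]
which is natural in $G$.
\end{theorem}

\begin{corollary}\label{cor:elementary}
Let $G\simeq(\Z/p)^k$ with $k\ge1$. Then $\Cl_{2r-1}(\Z[G])$ is an $\F_p$-vector space whose dimension is the number of $(a_1,\dots,a_k)\in\{0,\dots,p-1\}^k$ with
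\[
 \sum_ia_i\equiv r\bmod p-1,\qquad \sum_ia_i\ge r+2(p-1).
\]
This number is given by \eqref{eqn:rank}.
\end{corollary}

\begin{proof}
Identify the character group of $G$ with $\F_p^k$, so that the elements of $G$ become the linear forms on $\F_p^k$. Then $\mathcal C_r(G)$ is the space of functions $f:\F_p^k\rightarrow\F_p$ with $f(at)=a^rf(t)$ for all $a\in\F_p^\times$. Call a monomial reduced if all its exponents are less than $p$. The reduced monomials of degree congruent to $r$ modulo $p-1$ form a basis of $\mathcal C_r(G)$. There are $(p^k-1)/(p-1)$ of them.

Since $\langle h\rangle$ has a complement in $G$, the map $q_h$ has a section up to homotopy. A class in $H_{2r-1}(G/\langle h\rangle)$ gives a form of degree $r$ on the hyperplane $h=0$, because $c_1$ is linear. The classes coming from cyclic subgroups give the $r$-th powers of linear forms, and these span all forms of degree $r$, as $r<p$. The image of $\theta_G$ is therefore spanned by the functions $(1-h^{p-1})P$, where $h$ is a linear form, possibly zero, and $P$ is a form of degree $r$.

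The powers $h^{p-1}$ span the forms of degree $p-1$. So the image is spanned by all forms of degrees $r$ and $r+p-1$. Since $t_i^p=t_i$ as functions, it has as a basis the reduced monomials of these two degrees. This proves the first claim.

All $\binom{k+r-1}{k-1}$ monomials of degree $r$ are reduced. A monomial of degree $r+p-1<2p$ has at most one exponent $\ge p$. Hence exactly $k\binom{k+r-2}{k-1}$ of the $\binom{k+r+p-2}{k-1}$ monomials of this degree are not reduced. This gives \eqref{eqn:rank}.
\end{proof}

\begin{corollary}
If $G$ cannot be generated by two elements, then $\Cl_{2r-1}(\Z[G])$ has $p$-rank at least $\binom{p-r+1}{2}$. In particular, $SK_{2r-1}(\Z[G])\ne0$.
\end{corollary}

\begin{proof}
The group $G$ has a quotient $Q\simeq(\Z/p)^3$. The map $\mathcal C_r(G)\rightarrow\mathcal C_r(Q)$ is the projection onto a direct factor, so $\cok(\theta_G)$ surjects onto $\cok(\theta_Q)$. For $k=3$ the substitution $a_i\mapsto p-1-a_i$ turns the triples in Corollary \ref{cor:elementary} into the triples of non-negative integers with sum $p-1-r$.
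\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Define an endomorphism $\Psi$ of $\mathcal C_r(G)$ by $(\Psi f)(V):=f(\psi^pV)$. Every $f\in\mathcal C_r(G)$ vanishes on the trivial representation, because $p-1\nmid r$. Hence $\Psi$ is nilpotent. With the constants of Theorem \ref{thm:reciprocity}, the sum $U:=\sum_iu_i\Psi^i$ is therefore an automorphism of $\mathcal C_r(G)$, and it is natural in $G$. That theorem says that
\[
 \lambda_G=U\circ\theta_G\circ\Gamma .
\]
By Corollary \ref{cor:log} and Lemma \ref{lem:reversal}, the maps $\theta_G\circ\Gamma$ and $\theta_G$ have the same image. So $U$ induces an isomorphism $\cok(\theta_G)\simeq\cok(\lambda_G)$, and Proposition \ref{prop:MV} completes the proof.
\end{proof}

\begin{theorem}\label{thm:torsion}
Under the hypotheses of Theorem \ref{thm:main}, the $p$-primary torsion subgroup of $K_{2r-1}(\Z[G])$ has a natural filtration with successive quotients
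\[
 \cok(\theta_G),\qquad \cok(\omega_{2r-1}),\qquad H_{2r-1}(G)\oplus(\ker\omega_{2r-2})_{\tor}.
\]
\end{theorem}

\begin{proof}
Proposition \ref{prop:log} with $n=2r-1$ gives an exact sequence
\[
 0\rightarrow\cok(\omega_{2r-1})\rightarrow K_{2r-1}(\Z_p[G];\Z_p)\rightarrow H_{2r-1}(G)\oplus\ker\omega_{2r-2}\rightarrow0 .
\]
Its first term is finite, so it remains exact on torsion subgroups. Combine this with Proposition \ref{prop:MV} and Theorem \ref{thm:main}.
\end{proof}

\begin{example}
Let $G$ be cyclic of order $p^m$, and choose a character $\chi_j$ of order $p^j$ for each $1\le j\le m$. Then $\mathcal C_r(G)=\bigoplus_jp^{-j}\Z_p/\Z_p$. The spectral sequence of each $q_h$ degenerates, as in the proof of Proposition \ref{prop:cyclic}. So $q_{h*}$ is surjective and $\HC_{2r-2}(G)$ is torsion-free. Taking for $h$ a generator of $\ker\chi_j$, we find a function in the image of $\theta_G$ whose value at $\chi_j$ has order $p^j$ and which vanishes at $\chi_i$ for $i>j$. Hence $\theta_G$ is surjective. Thus $\Cl_{2r-1}(\Z[G])=0$, and the $p$-primary torsion of $K_{2r-1}(\Z[G])$ is cyclic of order $p^m$.
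\end{example}

\begin{example}
Let $G$ be non-abelian of order $p^3$ and exponent $p$, with centre $Z$. Then $\mathcal C_r(G)\simeq\F_p^{p+1}\oplus\F_p$. The first summand belongs to the linear characters and the second to a representation $V$ of degree $p$. If $h\notin Z$, then $Z(h)/\langle h\rangle\simeq Z$. This group acts trivially in the linear characters and faithfully on the line $V^h$. So the component $X_h$ contributes exactly the second summand. The central elements $h$ contribute forms of degree $r$ in two variables to the first summand. All such forms occur already for $h=1$, as one sees from the subgroups of order $p$. They span a space of dimension $r+1$, and therefore
\[
 \Cl_{2r-1}(\Z[G])\simeq(\Z/p)^{p-r}.
\]
\end{example}

\subsection{The relation to Oliver's theorems}
Let $r=1$. Then $\HC_1(G)$ is the sum of the groups $(Z(h)/\langle h\rangle)^{\ab}$ over the conjugacy classes of $G$. The value of $N_1(V^h)$ at $g\in Z(h)$ is $\det(g\mid V^h)$. So Theorem \ref{thm:main} becomes \cite[Theorem 9.5]{Oliver}.

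The map $\omega_1$ sends $g\in Z(h)$ to the class of the torus defined by the commuting pair $(g,h)$, up to sign. Its image is thus the subgroup $H_2^{\ab}(G)$ of $H_2(G)$ generated by the homology of abelian subgroups. Since $\HC_0(G)$ is torsion-free, the three quotients in Theorem \ref{thm:torsion} are $\Cl_1(\Z[G])$, $H_2(G)/H_2^{\ab}(G)$ and $G^{\ab}$. This agrees with the results of Wall \cite{Wall} and Oliver \cite[Chapter 8]{Oliver}.

\end{document}
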